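# The simplicial complexity of surface groups by vertex splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghini and Minian proved that a simplicial complex with fundamental group $\pi_1(S)*T$, where $S$ is a closed surface other than the sphere, has at least as many triangles as a minimal triangulation of $S$. We give a short proof that treats all surfaces at once. Splitting vertices turns any mod 2 cycle into a simplicial surface with the same number of triangles, and the intersection form compares that surface with $S$.

## 1. The theorem and earlier work

The *simplicial complexity* $\kappa(G)$ of a finitely presentable group $G$ is the least number of triangles in a finite connected simplicial 2-complex with fundamental group $G$. Babenko, Balacheff and Bulteau [1] introduced it as a combinatorial model of systolic area. For a closed surface $S$, let $\delta(S)$ be the least number of triangles in a simplicial triangulation of $S$.

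**Theorem 1** (Borghini–Minian [4, Theorems 1.1 and 1.2]). *Let $S$ be a closed connected surface other than the sphere, orientable or not, and let $G=\pi_1(S)$. For every finitely presentable group $T$,*
$$\kappa(G*T)\ \ge\ \kappa(G)\ =\ \delta(S).$$
*Moreover, $\kappa(G*\mathbb Z)=\kappa(G)$.*

As reported in [4], Bulteau conjectured the equality $\kappa(G)=\delta(S)$ and proved it for the projective plane, the torus and the Klein bottle. The only earlier general proof that I know is the one in [4], which builds on [3]. It has three stages.

1. The complex is mapped to $K(G,1)\vee K(T,1)$ and reduced by deleting triangles, collapsing free faces, contracting edges and splitting off circles. A cup product argument bounds the number of circles (Lemmas 2.4 and 2.5).
2. A Heawood-type count is applied to the reduced complex, which may be singular. This gives an auxiliary lower bound for a larger class of groups (Lemma 3.1 and Theorem 3.2). By the formula of Ringel and Jungerman–Ringel, the bound equals $\delta(S)$ for all but three surfaces.
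3. The three exceptions need a second cup product argument, a criterion from [3] for recognizing surfaces, and a separate analysis of the face numbers in each case (Lemma 4.3 and Propositions 4.4 and 4.5).

**What is new.** We replace these stages by one local move and one comparison of bilinear forms. The proof has no exceptional cases, no Eilenberg–MacLane spaces and no Euler characteristic count on singular complexes. It also makes no use of the homology of $T$, and so it gives a more general statement.

**Theorem 2.** *Let $S$ be a closed connected surface other than the sphere, and let $K$ be a finite simplicial complex. Suppose that a continuous map $f\colon S\to K$ induces a surjection $H^1(K;\mathbb F_2)\to H^1(S;\mathbb F_2)$. Then $K$ has at least $\delta(S)$ triangles.*

The idea of using nondegeneracy of the mod 2 cup product comes from [3, 4]. Representing a 2-cycle by a surface is classical [5, pp. 108–109], and Borghini [2, Lemma 2.1] used it, together with cup products, to bound systolic area. Our lemma in Section 3 has the same form as his. However, the construction in [2, 5] pairs edges arbitrarily and can produce double edges (see Section 5). To compare with $\delta$, we need a simplicial complex obtained *without subdivision*. Vertex splitting provides one.

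## 2. Two facts about surfaces

All homology and cohomology has coefficients in $\mathbb F_2$. Besides basic algebraic topology, we use two facts. Both concern only surfaces, and the proof in [4] also relies on both.

**Intersection forms.** A closed surface $F$, possibly disconnected, has the nondegenerate bilinear form
$$a\cdot b=\langle a\smile b,[F]\rangle \qquad (a,b\in H^1(F)).$$
The form of a disjoint union, or of a connected sum, is the orthogonal sum of the forms of the pieces. If $F$ is connected, then $\dim H^1(F)=2-\chi(F)$, and $F$ is orientable exactly when $a\cdot a=0$ for all $a$ (see [5, Examples 3.7 and 3.8]). By the classification of surfaces, connected closed surfaces with isometric forms are therefore homeomorphic.

**Minimal triangulations.** For an integer $c\le2$, put
$$h(c)=2\left\lceil\frac{7+\sqrt{49-24c}}{2}\right\rceil-2c .$$
Ringel [7] and Jungerman–Ringel [6] computed $\delta(F)$ for every closed connected surface $F$. We need only that
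$$h(\chi(F))\le\delta(F)\le h(\chi(F))+2 .$$
Since $h(c-1)\ge h(c)+2$, closed connected surfaces $F$ and $S$ satisfy
$$\chi(F)<\chi(S)\quad\Longrightarrow\quad\delta(F)\ge\delta(S).\tag{1}$$

## 3. Splitting a cycle into a surface

We regard a simplicial 2-cycle as a set of triangles such that every edge lies in an even number of them.

**Lemma.** *Let $z$ be a nonzero 2-cycle in a finite simplicial complex $K$. There are a simplicial complex $\Sigma$, which is a closed and possibly disconnected surface, and a simplicial map $p\colon\Sigma\to K$ that takes the triangles of $\Sigma$ bijectively onto those of $z$. In particular, $p_*[\Sigma]=[z]$.*

*Proof.* Call a simplicial complex *even* if it is a union of triangles and each edge lies in an even number of them. Consider all pairs $(\Sigma,p)$ in which $\Sigma$ is even and $p\colon\Sigma\to K$ is a simplicial map taking the triangles of $\Sigma$ bijectively onto those of $z$. The support of $z$, with its inclusion, is such a pair. Every such $\Sigma$ has at most $3|z|$ vertices, so we may choose a pair with **as many vertices as possible**.

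Let $v$ be a vertex of $\Sigma$. Its link is the graph formed by the edges $xy$ for which $vxy$ is a triangle. The degree of $x$ in the link is the number of triangles containing $vx$, which is positive and even. Hence the link contains a simple cycle $C$.

Suppose that the link has an edge outside $C$. Take a new vertex $v'$, put $p(v')=p(v)$, and
$$\text{replace } vxy \text{ by } v'xy \quad\text{for every edge } xy \text{ of } C .$$
The resulting triangles, with their faces, form a simplicial complex $\Sigma'$, and $p$ still takes them bijectively onto those of $z$.

The complex $\Sigma'$ is even. Indeed, for each vertex $x$ of $C$, the new edge $v'x$ lies in two triangles, while $vx$ loses two triangles (and disappears if none remain). Every other edge lies in as many triangles as before.

No vertex has been lost: $v$ survives because its link had an edge outside $C$. So $\Sigma'$ has one more vertex than $\Sigma$, a contradiction.

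Thus the link of every vertex is a single cycle, and $\Sigma$ is a closed surface. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* Choose a subspace $V\subseteq H^1(K)$ that $f^*$ maps isomorphically onto $H^1(S)$. Represent $f_*[S]$ by a simplicial 2-cycle $z$. By naturality of the cup product,
$$\langle a\smile b,[z]\rangle=f^*a\cdot f^*b\qquad(a,b\in V).$$
The right side is a nondegenerate form on $V\neq0$, so $z\ne0$. Let $p\colon\Sigma\to K$ be given by the Lemma. Since $p_*[\Sigma]=[z]$,
$$p^*a\cdot p^*b=\langle a\smile b,[z]\rangle=f^*a\cdot f^*b\qquad(a,b\in V).$$
By nondegeneracy, $p^*$ is injective on $V$. Hence the intersection form of $S$ embeds isometrically in that of $\Sigma$.

Let $F$ be the connected sum of the components of $\Sigma$. Form each sum by gluing two disjoint complexes along one triangle and then deleting the interior of that triangle. This triangulates $F$ simplicially with at most $|z|$ triangles, so $K$ has at least $\delta(F)$ triangles.

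The surfaces $F$ and $\Sigma$ have isometric forms, so $H^1(S)$ embeds isometrically in $H^1(F)$. If the embedding is onto, then $F$ is homeomorphic to $S$. If it is not, then $\chi(F)<\chi(S)$ and (1) applies. Either way, $\delta(F)\ge\delta(S)$. ∎

*Proof of Theorem 1.* Let $K$ be a finite connected simplicial complex with $\pi_1(K)\cong G*T$. The inclusion $G\to G*T$ is induced by a map $f\colon S\to K$. To construct it, view $S$ as a wedge of circles with one disc attached. Send the circles to loops representing the corresponding elements of $G*T$. The relator then goes to a null-homotopic loop, so the map extends over the disc.

Under the identification $H^1(X)=\operatorname{Hom}(\pi_1X,\mathbb F_2)$, the map $f^*$ is restriction from $G*T$ to $G$. It is onto, since a homomorphism $G\to\mathbb F_2$ extends by zero on $T$. Theorem 2 now gives
$$\kappa(G*T)\ge\delta(S).$$

In particular, $\kappa(G)$ and $\kappa(G*\mathbb Z)$ are both at least $\delta(S)$. A minimal triangulation of $S$ attains this bound for $G$. Its wedge with a circle made of three edges attains it for $G*\mathbb Z$. ∎

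## 5. Two remarks

**Retracts.** The free product was used only to extend homomorphisms $G\to\mathbb F_2$. The same proof gives $\kappa(\Gamma)\ge\delta(S)$ for every finitely presentable group $\Gamma$ that has $\pi_1(S)$ as a retract, such as $\pi_1(S)\times T$.

**Why arbitrary edge pairings do not suffice.** Let $z$ be the sum of the boundaries of two tetrahedra that meet exactly in an edge $uv$. Four triangles contain $uv$. If each of the two from the first tetrahedron is paired with one from the second, the glued surface is a sphere with two different edges joining $u$ to $v$. This is harmless for area estimates such as those in [2], but the result is not a simplicial complex. The Lemma instead separates the two tetrahedra.
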